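# Synchronized pair emission from one-dimensional ion traps: a proof for any number of ions and a sharp bound on the number retained

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the escape of Coulomb-interacting ions from a one-dimensional well whose depth is suddenly reduced. Synchronized pair emission has been seen in simulations of three and ten ions. For a sufficiently deep initial well we prove it for every ion number $N$. For each $k\le N/2$ there is a window of final depths in which almost every initial state near the Coulomb crystal emits exactly $k$ pairs. Their escape times and energies are given by quadratures with error bounds and lie on a curve that does not depend on $N$. No further ion follows for a time that exceeds the emission time by a power of the initial depth. For arbitrary initial states and infinite times, we show that the well $-v/(1+x^8)$ retains at most $(1+o(1))\,\pi v/[8\sin(\pi/8)\ln v]$ ions, and that a crystal attains this number.

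## 1. Introduction

Cold trapped ions can be counted and extracted individually, which makes ion traps useful as deterministic particle sources. Lowering the axial confinement is an established way to remove a chosen number of ions from a chain [2]. The equilibria and small oscillations of such chains are well understood [3, 4]. Their motion far from equilibrium has mostly been simulated, for instance for ion transfer in a double well [5] and for the relaxation of confined Riesz gases [6].

Petri, Meyer, Lenz and Schmelcher [1] found that an instantaneous reduction of the trap depth, called a ramp, makes a Coulomb crystal emit a sequence of synchronized ion pairs. The number of pairs and their spacing in time can be tuned, and escape times and kinetic energies are correlated. These findings rest on simulations of three and ten ions. We know of no proof, and of no formula for the thresholds, times or energies.

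Rigorous results exist for related problems. Asymptotic velocities are understood for repelling particles without a trap [7], and they exist for general classical many-body systems [8]. For atoms, Lieb [9] bounded the number of electrons in a stationary state. Lenzmann and Lewin [10] obtained a weaker bound valid for all motions, and conjectured that a motion cannot retain more electrons than a stationary state.

Here we prove the emission scenario of [1] for all $N$ and every possible number of pairs, in the limit where the initial crystal is small compared with the width of the well (Theorem 2 and its corollary). The main difficulty is that the ions left behind keep colliding and can together hold enough energy for further emission. We also determine, to leading order, how many ions a well can retain forever (Theorem 1). For wells with a harmonic minimum we prove a stability estimate that is uniform in $N$ (Theorem 3).

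Section 2 introduces the model and its scaling. Section 3 treats escape from a static well and Section 4 the emission after a ramp. Section 5 gives a summary.

## 2. Setup

In units where mass, charge and trap width equal one, the Hamiltonian is

$$H=\sum_{i=1}^N\Big(\frac{p_i^2}{2}-v\,w(x_i)\Big)+Q(x),\qquad Q(x)=\sum_{i<j}\frac1{x_j-x_i},$$

with $x_1<\dots<x_N$. We write $F=-\nabla Q$ and $W=1-w$. The basic example is

$$w(x)=\frac1{1+x^d},\qquad d=2,4,6,\dots, \tag{1}$$

and $d=8$ is the well of [1].

More generally, we call a well *admissible* if:

- $W$ is real analytic and $W=x^d+O(x^{d+1})$ at the origin;
- $xW'(x)>0$ for $x\ne0$, and $W\to1$ at $\pm\infty$;
- $W'=O(|x|^{-3})$ at infinity, and $W''$ is bounded.

This includes Gaussian wells and wells without parity symmetry. All wells below are admissible. Energy conservation bounds the speeds from above and the distances between ions from below, so solutions exist for all times.

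For a ramp from depth $v_0$ to depth $v$ at $t=0$ we put

$$v_0=\varepsilon^{-(d+1)},\quad v=\lambda/\varepsilon,\quad x(0)=\varepsilon\xi,\quad p(0)=\eta/\sqrt\varepsilon,\quad t=\sqrt\varepsilon\,\tau .$$

The initial state is $\zeta=(\xi,\eta)$. Up to a constant, $\varepsilon$ times the potential energy before the ramp is $\sum_i\varepsilon^{-d}W(\varepsilon\xi_i)+Q(\xi)$. As $\varepsilon\to0$ its sublevel sets stay bounded, and it converges locally uniformly to

$$U(\xi)=\sum_i\xi_i^d+Q(\xi).$$

The function $U$ is strictly convex on ordered configurations. Its minimizer $a$ is therefore unique and satisfies $a_{N+1-i}=-a_i$. The Coulomb crystal, that is the ground state before the ramp, has $\zeta\to(a,0)$. Thus $\varepsilon$ measures the ion spacing in units of the trap width.

After the ramp, with primes on trajectories denoting $d/d\tau$,

$$x_i''=f(x_i)+\varepsilon F_i(x),\qquad f=-\lambda W',\qquad x(0)=\varepsilon\xi,\quad x'(0)=\eta. \tag{2}$$

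We set $\ell=\ln(1/\varepsilon)$. The positive constants $c,C$ may depend on $N$, $W$, $\lambda$ and $\zeta$, but not on $\varepsilon$.

## 3. Escape from the static well

In this section the depth and the initial state are arbitrary. The first lemma sorts the ions into emitted and retained ones. The case $v=0$ is known [7], and the convexity argument for the existence of the limits is standard [8].

**Lemma 1.** *For $v\ge0$ the limits $u_i=\lim_{t\to\infty}x_i(t)/t$ exist. The nonzero ones are distinct, and for them $p_i\to u_i$. If $v=0$, both statements hold for all the $u_i$. If at least two $u_i$ vanish, the corresponding ions stay in a bounded interval.*

*Proof.* Let $\chi\in C^2$ be convex and constant near $0$, and put $S=t\sum_i\chi(x_i/t)$. Then $\dot S$ is bounded for $t\geq1$, and

$$\ddot S=\sum_i\frac{\chi''(x_i/t)}{t}\Big(p_i-\frac{x_i}t\Big)^2+\sum_{i<j}\frac{\chi'(x_j/t)-\chi'(x_i/t)}{(x_j-x_i)^2}+O(t^{-3}).$$

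Both sums are nonnegative, so $\dot S$ converges, and hence so does $S/t$. Differences of such $\chi$ approximate every polynomial uniformly on bounded intervals. All power sums of the ordered numbers $x_i/t$ therefore converge, and so do these numbers themselves.

Group the ions by their limit $u$. Forces between groups are $O(t^{-2})$. If $u\neq0$ or $v=0$, the trap force on the group is $O(t^{-3})$. Suppose such a group had two or more ions. Its diameter $D=o(t)$ would obey $\ddot D\ge2D^{-2}-Ct^{-2}\ge D^{-2}$ for large $t$. A convex function that is $o(t)$ is nonincreasing, so $\ddot D\ge c$, a contradiction. The group is thus a single ion. The force on it is integrable, so its momentum converges.

Finally, let the group with $u=0$ contain at least two ions, and let $M=\max|x_i|=o(t)$ over this group. An ion attaining the maximum has outward acceleration at least $(2M)^{-2}-CM^{-3}-Ct^{-2}$. Hence $M$ is convex wherever $M$ and $t$ are large. If $M$ were unbounded, it would have a positive slope somewhere in this region and then grow linearly, which is impossible. ∎

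### 3.1. Number of retained ions

We call an ion *retained* if $u_i=0$. Let $N_{\max}(v)$ be the supremum of the number of retained ions over all $N$ and all initial states.

**Theorem 1.** *For the well (1) let $A=\int w\,dx=2\pi/[d\sin(\pi/d)]$. For every $v>0$, the number $m\ge1$ of retained ions obeys*

$$m\Big(\ln\frac m{2d+1}-\frac32\Big)\le\frac{Av}2 . \tag{3}$$

*As $v\to\infty$,*

$$N_{\max}(v)=\frac{Av}{2\ln v}\Big[1+O\Big(\frac{\ln\ln v}{\ln v}\Big)\Big], \tag{4}$$

*and there is an equilibrium configuration whose ion number has the same asymptotics.*

The leading term is what the local density description of a chain at rest [3] suggests. The theorem shows that no motion does better. We use the virial multiplier $x/w$, the analogue of the one in [10]. We sort pairs of ions by the difference of their indices, as is done for Riesz energies on curves [11].

*Proof of (3).* Let $L$ be the bracket in (3). We may assume $L>0$. By Lemma 1 the retained ions, renumbered $1,\dots,m$, stay bounded. Put

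$$\varphi=x/w=x+x^{d+1},\qquad g=\varphi'w=1-xw'/w=1+dW,\qquad G=\sum_{i=1}^m g(x_i)\ge m .$$

The quantity $J=\sum_{i\le m}\varphi(x_i)p_i$ is bounded. We have $\varphi'>0$ and $\varphi w'=1-g$, and the forces from emitted ions tend to zero. Hence

$$\dot J\ge P-v(G-m)+o(1),\qquad P=\sum_{i<j\le m}\frac{\varphi(x_j)-\varphi(x_i)}{(x_j-x_i)^2}. \tag{5}$$

Fix $s=j-i$. Let $\bar g_i$ be the mean of $g$ over $[x_i,x_{i+s}]$, and let $I_i$ be the integral of $\varphi'w^2$ over this interval. The Cauchy–Schwarz inequality $(\int\varphi'w)^2\le\int\varphi'\int\varphi'w^2$ shows that the corresponding term of $P$ is at least $\bar g_i^2/I_i$.

Almost every point lies in at most $s$ of these intervals. Therefore

$$\sum_iI_i\le s\int(w-xw')\,dx=2As.$$

Moreover, $g\le d+1$, and the total decrease of $g$ along the line is $d$. This gives

$$\sum_{i=1}^{m-s}\bar g_i\ \ge\ \sum_{i=1}^{m-s}g(x_i)-ds\ \ge\ G-(2d+1)s .$$

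Put $K=G/(2d+1)$, so that $1<K<m$. Using $\sum\bar g_i^2/I_i\ge(\sum\bar g_i)^2/\sum I_i$ and summing over $s\le K$, we get

$$P\ge\frac{G^2}{2A}\int_1^K\Big(1-\frac sK\Big)^2\frac{\mathrm ds}s\ge\frac{G^2}{2A}\Big(\ln K-\frac32\Big)\ge\frac{LG^2}{2A}.$$

Insert this in (5) and minimize over $G$. The result is $\dot J\ge v\,[m-Av/(2L)]+o(1)$. Since $J$ is bounded, (3) follows.

*Proof of (4).* The upper bound follows from (3), because either $m\le v/\ln^2v$ or $\ln m\ge\ln v-2\ln\ln v$.

For the lower bound, let $\mathcal E_m$ be the infimum of the potential energy of $m$ ions. It is nonincreasing in $m$. If $\mathcal E_m<\mathcal E_{m-1}$, a minimizing sequence cannot lose an ion to infinity. Then a minimizer exists, and $m\le N_{\max}<\infty$.

Take the largest such $m$ and a minimizer $(x_j)$. Adding an ion at any point $x$ cannot lower the energy, so $\sum_j|x-x_j|^{-1}\ge vw(x)$. Since $w\le1$,

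$$vw(x)\le\sum_{j=1}^m\min\big(v,|x-x_j|^{-1}\big).$$

Integration over $|x|\le r=\ln v$ gives $v(A-2/r)\le2m\,[1+\ln(vr)]$, which is the required bound. ∎

Every ramp to depth $v$ thus sends at least $N-N_{\max}(v)$ ions to infinity. If the initial state is mirror symmetric, they leave in exact pairs, whose final energies decrease strictly from one pair to the next. A well filled to capacity at a large depth $v_0$ and lowered to $\theta v_0$ loses at least the fraction $1-\theta-o(1)$ of its ions.

## 4. Emission after a ramp of a deep well

Let $X(\sigma)$ be the free Coulomb explosion

$$\frac{d^2X}{d\sigma^2}=F(X),\qquad X(0)=\xi,\qquad \frac{dX}{d\sigma}(0)=\eta .$$

From now on $u_1<\dots<u_N$ denote its asymptotic velocities, and $h_i=u_i^2/2$. Define the *orbits* $y_i$ by

$$y_i''=f(y_i),\qquad y_i(0)=0,\qquad y_i'(0)=u_i .$$

We assume $h_i\ne\lambda$ for all $i$. An orbit escapes if $h_i>\lambda$ and is bound if $h_i<\lambda$. As in [1], emission is recorded by detectors at $\pm R$. We place them beyond the turning points of the bound orbits and put

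$$\Theta_\pm(h)=\int_0^{R}\frac{dx}{\sqrt{2\,[h-\lambda W(\pm x)]}} .$$

We say that the *emission law holds up to $T$* if the following is true for $0\le\tau\le T$. Exactly the ions with $h_i>\lambda$ pass a detector. Each does so once, on the side $\pm=\operatorname{sgn}u_i$, at a time $t_i$ and with a kinetic energy $E_i$ given by

$$t_i=\sqrt\varepsilon\,\big[\Theta_\pm(h_i)+O(\varepsilon\ell)\big],\qquad E_i=\varepsilon^{-1}\big[h_i-\lambda W(\pm R)+O(\varepsilon\ell)\big]. \tag{6}$$

**Theorem 2.** *Let $N\ge2$ and $\lambda>0$.*

*(a) Let $T\ge1$ exceed the times $\Theta_\pm(h_i)$ of all escaping orbits, and suppose that no three orbits meet at one point for $0<\tau\le T$. Then the emission law holds up to $T$ for small $\varepsilon$, uniformly in a neighbourhood of $\zeta$.*

*(b) For almost every $\zeta$, no three orbits ever meet for $\tau>0$, and for each $0<\alpha<1/4$ the emission law holds up to $T=\varepsilon^{-\alpha}$ for all sufficiently small $\varepsilon$.*

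*(c) Let the well be even, and let $\zeta$ be any state for which no $u_i$ vanishes. Then, for all but countably many $\lambda$, no three orbits ever meet for $\tau>0$.*

For $\zeta=(a,0)$ we have $u_{N+1-j}=-u_j$. By Lemma 1 the energies $e_j=u_j^2/2$ of this state satisfy

$$e_1>e_2>\dots>e_n>0,\qquad n=\lfloor N/2\rfloor .$$

They depend only on $N$ and $d$. We set $e_0=\infty$ and $e_{n+1}=0$.

**Corollary (pair emission).** *Let $0\le k\le n$. Fix $\lambda$ in the window*

$$e_{k+1}<\lambda=v\,v_0^{-1/(d+1)}<e_k, \tag{7}$$

*and fix $R$ with $\lambda W(\pm R)>e_{k+1}$. There is a neighbourhood $\mathcal U$ of $(a,0)$, independent of $\varepsilon$, with the following property. For almost every $\zeta\in\mathcal U$, each $0<\alpha<1/4$ and small $\varepsilon$, exactly the $k$ pairs $(j,N+1-j)$ with $j\le k$ are emitted up to $t=\varepsilon^{1/2-\alpha}$. Partners leave in opposite directions, with*

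$$t=\sqrt\varepsilon\,\big[\Theta_\pm(e_j)+O(\delta+\varepsilon\ell)\big],\qquad E=\varepsilon^{-1}\big[e_j-\lambda W(\pm R)+O(\delta+\varepsilon\ell)\big], \tag{8}$$

*where $\delta=|\zeta-(a,0)|$. The constant multiplying $\delta$ is uniform in $\mathcal U$. In an even well, the delay within a pair divided by the interval between pairs is $O(\delta+\varepsilon\ell)$.*

The corollary follows from Theorem 2(b), because $u$ is a $C^1$ function of $\zeta$ (Lemma 2 below).

For any ensemble on $\mathcal U$ that has a density, the probability of exactly $k$ pairs therefore tends to one. For even $N$ no $u_i$ vanishes near $(a,0)$. In an even well, parts (a) and (c) then give the same conclusion up to any fixed large $T$, for almost every $\lambda$. This covers the exact crystal and, by Fubini's theorem, every ensemble near it, including ensembles with zero momenta as used in [1].

We prove Theorem 2 in three steps.

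### The initial explosion

**Lemma 2.** *The map $\zeta\mapsto u$ is $C^1$ with surjective derivative. For a small $\tau_0>0$ independent of $\varepsilon$, we have $x-y=O(\varepsilon\ell)$ on $[0,\tau_0]$ and $x'(\tau_0)-y'(\tau_0)=O(\varepsilon\ell)$, locally uniformly in $\zeta$.*

*Proof.* The first statement is of a known type [7]. At a large time $\sigma_0$, all gaps of $X$ exceed $2c\sigma_0$ and grow at a rate above $2c$. While they exceed $c\sigma$, the further impulse on each ion is $O(1/\sigma_0)$. They therefore keep growing at a rate above $c$, also for nearby $\zeta$. Locally uniformly,

$$X_{i+1}-X_i\ge c(1+\sigma),\qquad \frac{dX}{d\sigma}-u=O\Big(\frac1{1+\sigma}\Big),\qquad X-u\sigma=O(\ln(2+\sigma)). \tag{9}$$

The coefficients of the variational equation are thus $O((1+\sigma)^{-3})$. By Gronwall's inequality, velocity variations stay bounded and converge locally uniformly, so $u$ is $C^1$. A pure velocity variation applied at a large time $\sigma_1$ changes afterwards by a relative amount $O(1/\sigma_1)$. Since the flow up to $\sigma_1$ is a diffeomorphism, the derivative of $u$ is onto.

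Now put $D(\tau)=x(\tau)-\varepsilon X(\tau/\varepsilon)$. Then $D(0)=D'(0)=0$ and

$$D''=f(x)+\varepsilon[F(x)-F(\varepsilon X)].$$

While $|D|\le c(\varepsilon+\tau)/4$, the last term is at most $C\varepsilon|D|/(\varepsilon+\tau)^3$. We have $|D(\tau)|\le\tau\max_{[0,\tau]}|D'|$ and $\int_0^\infty\varepsilon\tau(\varepsilon+\tau)^{-3}d\tau=1/2$. Gronwall's inequality then gives $|D|\le C\tau^2$. The assumed bound on $D$ thus holds up to a fixed small $\tau_0$, and the last term is $O(\varepsilon/(\varepsilon+\tau))$ there.

By (9), the curve $\tilde x=D+u\tau$ differs from $x$ by $O(\varepsilon\ell)$. It has the same initial data as $y$, and it solves $\tilde x''=f(\tilde x)$ up to an error with integral $O(\varepsilon\ell)$. Hence $\tilde x-y$ and its derivative are $O(\varepsilon\ell)$. Finally, $x'(\tau_0)-\tilde x'(\tau_0)=O(\varepsilon)$ by (9). ∎

We take $\tau_0$ so small that during $(0,\tau_0]$ no orbits meet and none reaches a detector.

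### Binary encounters

The Coulomb term in (2) is not a uniformly small perturbation, since it reverses the relative velocity in every encounter. For hard points such a reversal amounts to an exchange of labels [12]. We need a quantitative version of this for the Coulomb force.

We use the following counting fact twice.

$(*)$ *Let $s$ be a $C^1$ function on an interval of length $I$. Suppose that $|s'|\le CM$ everywhere, and $|s'|\ge cM$ wherever $|s|\le c$. Then $s$ has $O(IM+1)$ zeros, and the set $\{|s|\le r\}$ has measure $O((I+1/M)\,r)$.*

Indeed, $s$ is monotone on each component of $\{|s|\le c\}$. Every component not touching an endpoint has length at least $2c/(CM)$. For $r\le c$, each component contributes at most $2r/(cM)$ to the measure. For $r>c$ the claim is trivial.

**Lemma 3.** *Let $T\ge1$, and assume the following on $[\tau_0,T]$.*

1. *For $i\neq j$, $|y_i-y_j|\le c_0$ implies $|y_i'-y_j'|\ge c_0$.*
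2. *Within distance $c_0$ of each orbit in phase space, the single-ion flow over times up to $T$ has derivative at most $C_0T$.*
3. *Any three orbits always span an interval of length at least $3\rho$.*

*There are constants $\rho_0$ and $C\ge1$, depending on $T$ only through $c_0$ and $C_0$, with the following property. If $\rho\le\rho_0$ and*

$$B:=C\varepsilon T^2(\ell+1/\rho)\le\rho/20,$$

*then on $[\tau_0,T]$ the ion positions agree with the $y_i$, up to a permutation, within $B$. The same holds for the velocity of any ion farther than $\rho$ from its neighbours. Labels are exchanged only between ions closer than $\rho$.*

*Proof.* An *encounter* is a maximal time interval in which two neighbours have distance $z<\rho$. For small $\rho_0$ none is in progress at $\tau_0$.

We construct curves $(q_i,\pi_i)$ which, outside encounters, are the positions and velocities of the ions. During an encounter let $\bar x$ be the centre of the pair, and put

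$$\Pi=-\sqrt{z'^2+4\varepsilon/z},\qquad Z=\begin{cases}\ \ z&\text{before closest approach,}\\-z&\text{afterwards.}\end{cases}$$

The two curves are then $(\bar x\pm Z/2,\ \bar x'\pm\Pi/2)$. The $q_i$ are always a permutation of the true positions.

We use a continuity argument. Assume $|q_i-y_i|+|\pi_i-y_i'|\le\rho/10$ before some time. We show that this quantity is at most $B$ up to and including that time. Define the *defect* as

$$\sum_i\int\big(|q_i'-\pi_i|+|\pi_i'-f(q_i)|\big)\,d\tau$$

plus the sizes of all jumps of the curves.

*Defect of one encounter.* By assumption 3, every other ion stays farther than $\rho$ from the pair. Hence

$$z''=2\varepsilon/z^2+\kappa,\qquad \kappa=f(\bar x+z/2)-f(\bar x-z/2)+O(\varepsilon/\rho^2).$$

Here $\kappa$ is bounded, because $\varepsilon\le\rho^2$. Assumption 1 gives $|\Pi|\ge c_0/2$. Energy conservation gives $|\Pi|\le C$ and $z\ge c\varepsilon$. For small $\rho_0$,

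$$(z^2)''=2z'^2+4\varepsilon/z+2z\kappa\ge\Pi^2-C\rho\ge c .$$

So the closest approach is unique. If $\tau_*$ minimizes $z$ on the part of the encounter considered, then $z\ge c(\varepsilon+|\tau-\tau_*|)$. The encounter lasts $O(\rho)$, and $\int d\tau/z=O(\ell)$.

Next, $Z'=-|z'|$ and $0\le|\Pi|-|z'|\le C\varepsilon/z$. Differentiating $\Pi^2$ gives $\Pi'=-\kappa z'/|\Pi|$, in which the singular force has cancelled. The difference of the two trap forces is $O(z)$, so

$$Z'=\Pi+O(\varepsilon/z),\qquad \Pi'=f(\bar x+Z/2)-f(\bar x-Z/2)+O(\varepsilon/\rho^2).$$

Also, $\bar x''$ is the mean of the two trap forces up to $O(\varepsilon/\rho^2)$. At closest approach $Z$ jumps by $2z=8\varepsilon/\Pi^2=O(\varepsilon)$. At the two ends of the encounter the $\pi_i$ jump by $O(\varepsilon/\rho)$. One encounter thus contributes $O(\varepsilon\ell+\varepsilon/\rho)$ to the defect.

*Total defect.* In a completed encounter, $q_i-q_j$ passes from $\pm\rho$ to $\mp\rho$, so $y_i-y_j$ has a zero. By $(*)$ with $M=1$ there are $O(T)$ encounters.

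Outside encounters the defect comes from Coulomb forces between ions at distance at least $\rho$. By $(*)$, the set $\{|y_i-y_j|\le r\}$ has measure $O(Tr)$. These forces therefore contribute at most

$$C\varepsilon\sum_{i<j}\int_{|y_i-y_j|\ge\rho/2}\frac{d\tau}{(y_i-y_j)^2}\le\frac{C\varepsilon T}\rho .$$

Together with the initial error from Lemma 2, the defect is $O(\varepsilon T(\ell+1/\rho))$. By assumption 2 and the nonlinear variation-of-constants formula, the distance of $(q_i,\pi_i)$ from $(y_i,y_i')$ is at most $CT$ times this amount. That is the bound $B$. Since $B\le\rho/20$, the argument closes. ∎

### Triple meetings and proof of Theorem 2

By uniqueness of solutions, two orbits can meet only with different velocities.

An escaping orbit meets no other orbit for $\tau>0$. To see this, consider the more energetic of the two orbits, which escapes. The other one starts behind it and would be slower at any meeting point, so it cannot catch up. Orbits of equal energy escape to opposite sides. In each case the distance between the orbits tends to infinity, so it is bounded below for $\tau\ge\tau_0$.

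*Part (a).* For fixed $T$, the three assumptions of Lemma 3 hold by compactness, with a fixed small $\rho$ and uniformly near $\zeta$. Hence $B=O(\varepsilon\ell)$. An ion with an escaping orbit has no encounters and follows that orbit in position and velocity. Since $|y_i'|\ge\sqrt{2(h_i-\lambda)}$, it passes its detector once, and (6) follows. The other ions stay near the bound orbits, which keep a positive distance from the detectors.

*Part (b).* By Lemma 2, preimages of null sets under $\zeta\mapsto u$ are null. It suffices to treat almost every $u$, so we may assume that the $h_i$ are positive and distinct.

Assumption 1 then holds for all times, because

$$|h_i-h_j|\le C\big(|y_i-y_j|+|y_i'-y_j'|\big).$$

Assumption 2 holds with $C_0$ independent of $T$. For bound orbits this follows from action–angle variables. For escaping orbits it follows by differentiating $\tau=\int dx/\sqrt{2(h-\lambda W)}$, since the speed is bounded above and below.

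For assumption 3 we need only consider three bound orbits, say with $h_i<h_j<h_l$. Fix $u_i$ and $u_j$. Let $\tau_\nu$, $\nu=1,2,\dots$, be the positive meeting times of $y_i$ and $y_j$, and let $b_\nu$ be the meeting points. By $(*)$, $\tau_\nu\ge c\nu$.

Write $y_l=Y(\omega(u_l)\tau,u_l)$, where $Y$ is analytic and $2\pi$-periodic in its first argument. The frequency $\omega$ is analytic and tends to zero as $h_l\to\lambda$. The zeros of $d\omega/du_l$ are therefore isolated. On a compact interval of allowed values of $u_l$ without such zeros, consider

$$s_\nu(u_l)=y_l(\tau_\nu)-b_\nu,\qquad \frac{ds_\nu}{du_l}=\frac{\tau_\nu}{\omega}\frac{d\omega}{du_l}\,y_l'(\tau_\nu)+O(1).$$

Since $\lambda W(b_\nu)\le h_j<h_l$, we have $|y_l'(\tau_\nu)|\ge c$ wherever $|s_\nu|\le c$. For large $\nu$, $(*)$ applies with $M=\tau_\nu$. It shows that $\{|s_\nu|\le r\}$ has measure $O(r)$, uniformly in $\nu$.

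Fix $\beta>0$. By the Borel–Cantelli lemma, almost every $u_l$ satisfies $|s_\nu|\ge\nu^{-1-\beta}$ for all large $\nu$. Each $s_\nu$ is analytic in $u_l$ and is nonzero when $y_l$ escapes, so it is nonzero almost everywhere. By Fubini's theorem, for almost every $u$ we have $|s_\nu|\ge c\nu^{-1-\beta}$ for all $\nu$.

Suppose now that the three orbits span a small length $r$ at a time $\tau\ge\tau_0$. By assumption 1, some $\tau_\nu$ lies within $Cr$ of $\tau$, and then $|s_\nu|\le Cr$. Assumption 3 therefore holds for every $T$, with $\rho=cT^{-1-\beta}$. In particular, no three orbits ever meet.

For $T=\varepsilon^{-\alpha}$ we obtain

$$B/\rho\le C\ell\,\varepsilon^{1-\alpha(4+2\beta)}.$$

This tends to zero if $\alpha<1/4$ and $\beta$ is small, and countably many values of $\beta$ cover all such $\alpha$. Lemma 3 then excludes any further passage through a detector up to $T$. Part (a) supplies the accuracy stated in (6).

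*Part (c).* Consider three orbits with $0<h_i\le h_j\le h_l$. At most two of these energies coincide. If $\lambda<h_l$ there is no triple meeting, so let $\lambda$ vary in $(h_j,\infty)$.

Suppose first that $h_j<h_l$. In every period $y_j$ sweeps across the range of $y_i$, so all the meeting times $\tau_\nu(\lambda)$ exist. They are simple zeros of $y_i-y_j$ and hence analytic in $\lambda$. The analytic function $\lambda\mapsto(y_l-y_j)(\tau_\nu(\lambda))$ is nonzero for $h_j<\lambda<h_l$. It therefore has only countably many zeros.

If $h_j=h_l$, then $y_l=-y_j$, and a triple meeting can occur only at the origin. It requires the periods of $y_j$ and $y_i$ to have a rational ratio. This ratio is analytic in $\lambda$ and diverges as $\lambda\downarrow h_j$. It is rational for only countably many $\lambda$. ∎

### Correlations and tuning

Eliminating $h_i$ from (6) gives, in the original variables,

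$$t=\big[1+O(\varepsilon\ell)\big]\int_0^R\frac{dx}{\sqrt{2\,[E+v\,w(\pm x)-v\,w(\pm R)]}} . \tag{10}$$

All events at one detector lie on this decreasing curve. The curve does not depend on $N$, on $v_0$ or on the initial state.

In an even well, $\Theta=\Theta_\pm$ satisfies $\partial_h\Theta<0$ and

$$\partial_\lambda\partial_h\Theta=-3\int_0^RW\,[2(h-\lambda W)]^{-5/2}dx<0 .$$

The interval $\Theta(e_{j+1})-\Theta(e_j)$ between consecutive pairs is therefore positive and strictly increasing in the final depth. A larger ramp shortens every interval and, by (8), raises every kinetic energy. Both trends were observed in [1].

The count is permanent if, in cases (b) or (c), the energies $h_i$ of the bound orbits add up to less than $\lambda$. This always holds for $k=n$ near the crystal. To prove it, choose $R'$ such that $\lambda W(\pm R')$ exceeds that sum. Apply Lemma 3 at a large fixed time at which no two orbits meet. The emitted ions are then at distances at least $c\tau$ from each other and from $[-R',R']$, and they have distinct outward velocities. While this persists and the other ions stay in $[-R',R']$, the Coulomb forces involving emitted ions transfer a total impulse $O(\varepsilon)$. The separation is thus maintained, and the energy of the remaining ions stays too low for any of them to reach $\pm R'$.

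### Robustness

The limiting crystal $a$ is symmetric even when the well is not, because only the leading term $x^d$ enters $U$. By (8), the two partners have the same total energy to leading order in every admissible well. Asymmetry produces the computable delay $\sqrt\varepsilon\,|\Theta_+(e_j)-\Theta_-(e_j)|$. The particular tilted potential of [1] is unbounded below and is not covered.

For a harmonic minimum the thresholds are explicit, and the dependence of $u$ on the initial state can be bounded uniformly in $N$. Let

$$\Delta=\tfrac12|\eta|^2+U(\xi)-U(a)$$

be the scaled excitation energy before the ramp.

**Theorem 3.** *If $d=2$, then $e_j=2a_j^2$. For every $N$ and every initial state,*

$$\sum_{i=1}^N(u_i-2a_i)^2\le2\Delta,\qquad \sum_{j=1}^{n}(u_j+u_{N+1-j})^2\le4\Delta .$$

*Neither constant can be lowered.*

*Proof.* The equilibrium condition is $F(a)=2a$. The explosion of the crystal is therefore $r(\sigma)=b(\sigma)a$, where $\ddot b=2/b^2$, $b(0)=1$ and $\dot b(0)=0$. Dots here denote $d/d\sigma$. It follows that $\dot b=2\sqrt{1-1/b}\to2$, which gives $e_j=2a_j^2$.

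Following the relative energy method for conservation laws [13], put

$$\mathcal R=\tfrac12|\dot X-\dot r|^2+Q(X)-Q(r)-\nabla Q(r)\cdot(X-r).$$

Write $X_{ij}=X_j-X_i$ and $r_{ij}=r_j-r_i$. The equations of motion give

$$\dot{\mathcal R}=-\sum_{i<j}\dot r_{ij}\Big[\frac1{X_{ij}^2}-\frac1{r_{ij}^2}+\frac{2(X_{ij}-r_{ij})}{r_{ij}^3}\Big]\le0,$$

because $\dot r_{ij}\ge0$ and $s^{-2}$ is convex. Convexity of $Q$ gives $\mathcal R\ge\frac12|\dot X-\dot r|^2$, and $\mathcal R(0)=\Delta-|\xi-a|^2\le\Delta$. Letting $\sigma\to\infty$ proves the first inequality.

The second follows from the first, from $a_j+a_{N+1-j}=0$ and from $(s+t)^2\le2s^2+2t^2$. For even $N$, a crystal with a uniform initial velocity gives equality in both. ∎

## 5. Summary

For a deep initial well, we have proved synchronized pair emission for every number of ions. Each possible number of pairs is selected by a window (7) of final depths. The times and energies are given by (6) with relative error $O(\varepsilon\ln(1/\varepsilon))$, and they lie on the curve (10). For almost every initial state the emission is followed by a quiet period that is longer by a factor $\varepsilon^{-\alpha}$, for any $\alpha<1/4$. With no condition on the initial state, the largest number of ions that the well (1) retains forever is asymptotic to $Av/(2\ln v)$, and a crystal at rest attains it.

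Theorem 2 is asymptotic at fixed $N$. It does not certify the particular runs of [1], for which $\varepsilon=30^{-1/9}\approx0.69$. We do not claim that the exponent $1/4$ is optimal. When the remaining ions together have enough energy for another escape, evaporation after the quiet period is not excluded.
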